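\documentclass[12pt]{article}
\usepackage[textwidth=6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{plain}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Split Tannakian Categories Need Not Be Neutral}
\author{Claude}
\date{Autonomous unpublished manuscript}
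\maketitle

\begin{abstract}
We construct semisimple tannakian categories over a field $k$ that have no
$k$-valued fibre functor although every simple object has endomorphism ring
$k$. Thus endomorphism algebras do not detect neutrality, even for symmetric
fusion categories.
\end{abstract}

\section*{Introduction}

A $k$-valued fibre functor on a tannakian category over $k$ makes $\End(X)$
act on a vector space of dimension $\dim X$, and the usual way of proving that
a category is not neutral is to find an $X$ for which no such action exists.
Call a semisimple tannakian category \emph{split} if $\End(X)=k$ for all simple
$X$. For a split category there is no obstruction of this kind, over $k$ or
over any extension of it, and we ask whether every split tannakian category is
neutral.

The answer is yes for categories whose band is finite and commutative, and in
many other cases (see \ref{inner}). We prove that in general it is no.

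\begin{main}
Let $p$ be a prime, and let $k_0$ be a field containing a primitive $p$th root
of $1$. There exist a finite $p$-group $N$ of nilpotency class two, a finitely
generated unirational extension $k$ of $k_0$, and a tannakian category $\Q$
over $k$ such that
\begin{enumerate}
\item $\Q$ is semisimple and split, and it has the same fusion rules as
$\Rep_k(N)$;
\item $\Q$ has no fibre functor over $k$, or over any finite extension of $k$
of degree prime to $p$.
\end{enumerate}
\end{main}

\noindent For example, we may take $(p,k_0)$ to be $(2,\mathbb{Q})$ or
$(p,\mathbb{C})$. Examples exist in every characteristic.

The question is the extreme case of one examined by Milne (2006), although it
is not posed there in this form. In response to a question of Kontsevich, he
considered a category of motives whose simple objects have commutative
endomorphism algebras, and asked whether it is neutral. For bands of
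multiplicative type over $\mathbb{Q}$, he showed that this condition gives a
fibre functor over every completion (ibid., \S1). Commutativity is not enough
for neutrality: the $\Z/8\Z$-gerbe violating the Hasse principle in Loughran
and Santens 2024, \S7.5, gives a non-neutral category in which the
endomorphism algebras of the simple objects are fields. But some of these
fields are larger than $k$, as they must be when the band is finite and
commutative. Etingof and Gelaki (2012, \S3) describe the forms of a tensor
category by descent, and raise the problem of finding the split forms of the
representation category of a finite group. The theorem shows that a split
symmetric form need not come from a form of the group. We know of no earlier
example of this.

The theorem can also be read as a statement about embedding problems. We
construct a surjection $E\to G$ of finite $p$-groups such that every
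irreducible representation of the kernel $N$ extends to $E$, but some
homomorphism from an absolute Galois group to $G$ does not lift to $E$. For
commutative kernels and fields with enough roots of $1$, Merkurjev and Scavia
(2024) have determined when lifts always exist. Our kernel cannot be
commutative.

To show that there is no lift, we use a Galois group of the form
$\Gamma_K\times\Z_p^r$. The restriction of a lift to $\Gamma_K$ has to commute
with its restriction to $\Z_p^r$, and we prove that this leaves fewer than half
of its coordinates in $N^{\mathrm{ab}}$ undetermined (\ref{freeze}). It follows
that certain Brauer classes over $K$ are short sums of symbols, and we arrange
that their indices are too large for this (\ref{ranks}).

Several of the ingredients are old. Valuations have often been used to produce
commuting elements of a group (see, for example, Reichstein and Youssin 2000).
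Products of Severi--Brauer varieties were applied to central extensions of
$p$-groups by Karpenko and Merkurjev (2008). That groups of Heisenberg type can
have outer automorphisms fixing all their characters goes back to Burnside
(1913).

\paragraph{Notation:}
We fix a prime $p$ and write $\F$ for $\F_p$. Unless something else is
indicated, vector spaces, duals $(-)^\vee$, tensor products, dimensions, and
ranks are over $\F$. The absolute Galois group of a field $K$ is denoted
$\Gamma_K$, and homomorphisms of profinite groups are continuous. We fix an
algebraically closed field $\Omega$ containing $k_0$.

\section{Preliminaries}

Our terminology for tannakian categories is that of Deligne and Milne 1982.

\subsection{Categories attached to embedding problems}

\begin{plain}\label{quot}
Let $1\to N\to E\to G\to1$ be an exact sequence of finite groups whose orders
are invertible in $k$. A homomorphism $\rho\colon\Gamma_k\to G$ defines a fibre
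functor $\omega_\rho(X)=(X\otimes_kk^{\mathrm{sep}})^{\Gamma_k}$ on
$\Rep_k(G)$. In this way conjugacy classes of homomorphisms correspond to
isomorphism classes of $k$-valued fibre functors. By Milne 2007, 2.3 and 2.5,
there exist a tannakian category $\Q(\rho)$ over $k$ and an exact tensor
functor $q\colon\Rep_k(E)\to\Q(\rho)$ with the following properties:
\begin{enumerate}
\item every object of $\Q(\rho)$ is a subquotient of some $qX$, and $qX$ is a
sum of copies of the identity object if $N$ acts trivially on $X$;
\item $\Hom(qX,qY)\simeq\omega_\rho(\Hom_N(X,Y))$;
\item composition with $q$ identifies the groupoid of fibre functors on
$\Q(\rho)$ over a field $k'\supset k$ with that of the fibre functors $\omega$
on $\Rep_k(E)$ over $k'$ equipped with an isomorphism
$\omega_\rho\otimes_kk'\to\omega|\Rep_k(G)$.
\end{enumerate}
According to (c), $\Q(\rho)$ has a fibre functor over $k'$ if and only if
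$\Gamma_{k'}\to\Gamma_k\to G$ lifts to $E$. Moreover, it has a fibre functor
over $k^{\mathrm{sep}}$ with automorphism group $N$ that sends $qX$ to the
$N$-module $X\otimes_kk^{\mathrm{sep}}$.
\end{plain}

\begin{proposition}\label{split}
Suppose that there exist $X_1,\dots,X_h$ in $\Rep_k(E)$ whose restrictions to
$N$ represent the distinct irreducible representations of $N$ over
$k^{\mathrm{sep}}$. Then $\Q(\rho)$ is semisimple and split for every $\rho$.
Its simple objects are the $qX_i$, and it has the same fusion rules as
$\Rep_k(N)$.
\end{proposition}

\begin{proof}
The last statement of (\ref{quot}) shows that $qX_i$ is simple, and (b) shows
that $\Hom(qX_i,qX_j)$ is $k$ or $0$ according as $i=j$ or not. Every $X$ in
$\Rep_k(E)$ decomposes as $\bigoplus_iX_i\otimes_k\Hom_N(X_i,X)$, and $N$ acts
trivially on the second factors. Therefore $qX$ is a direct sum of the $qX_i$,
with the multiplicities that the $X_i|N$ have in $X|N$. Now apply (a).
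\end{proof}

\begin{remark}\label{inner}
Under the hypothesis of the proposition, conjugation by $E$ fixes each
character of $N$, and hence each conjugacy class. Suppose that all
automorphisms of $N$ with this property are inner. Then the centralizer $E'$ of
$N$ in $E$ is a central extension of $G$ by the centre $Z(N)$. By Schur's
lemma applied to the $X_i$, every character of $Z(N)$ extends to a homomorphism
$E'\to k^\times$. The obstruction in $H^2(\Gamma_k,Z(N))$ to lifting $\rho$ to
$E'$ is therefore sent to $0$ in $\Br(k)$ by every character. As $Z(N)$ is
isomorphic over $k$ to a product of groups $\mu_m$, the obstruction vanishes,
and $\Q(\rho)$ is neutral.
\end{remark}

\subsection{Galois groups}

\begin{plain}\label{laurent}
We call a profinite group \emph{admissible} if it is a pro-$p$ group and is
isomorphic to $\Gamma_K$ for some field $K\supset\Omega$. If $\Gamma_K$ is
admissible, then so is $\Gamma_K\times\Z_p$. Indeed, because $K$ contains all
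roots of $1$, the tame quotient of $\Gamma_{K((t))}$ is
$\Gamma_K\times\prod_{l\neq\mathrm{char}K}\Z_l$. The wild inertia group has
order prime to $p$, and so a Sylow pro-$p$ subgroup of $\Gamma_{K((t))}$ is
isomorphic to $\Gamma_K\times\Z_p$.
\end{plain}

\begin{plain}\label{versal}
Let $G$ act on the affine space $\mathbb{A}$ over $k_0$ underlying its regular
representation. Let $k=k_0(\mathbb{A})^G$, and let
$\rho_{\mathrm{gen}}\colon\Gamma_k\to G$ be the homomorphism defined by the
Galois extension $k_0(\mathbb{A})/k$. Suppose that $\rho_{\mathrm{gen}}$ lifts
to $E$ over a finite extension $k'$ of $k$ of degree prime to $p$. Then every
homomorphism $\rho$ from an admissible group $\Gamma_K$ to $G$ lifts to $E$.

To see this, choose a dense $G$-stable open subset $O\subset\mathbb{A}$ on
which $G$ acts freely, and a finite flat map $Y\to O/G$ of degree $[k':k]$, such
that the $G$-torsor $O\to O/G$ comes from an $E$-torsor over $Y$. By Hilbert's
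Theorem 90, the twist of $\mathbb{A}_K$ by $\rho$ is an affine space. As $K$ is
infinite, there is therefore a point of $(O/G)(K)$ whose fibre in $O$ is the
torsor defined by $\rho$. Some point of $Y$ above it has a residue field $K'$ of
degree prime to $p$ over $K$, and $\rho$ lifts over $K'$. Because $\Gamma_K$ is
a pro-$p$ group, $K'/K$ is purely inseparable, and so $\Gamma_{K'}=\Gamma_K$.
\end{plain}

\subsection{Brauer classes}

\begin{plain}\label{cup}
For $K\supset\Omega$, we use a fixed primitive $p$th root of $1$ to identify
$H^2(\Gamma_K,\F)$ with the $p$-torsion of $\Br(K)$. A sum of $d$ cup products
of classes of degree one has index at most $p^d$. Given a finite vector space
$C$, a homomorphism $\kappa\colon\Gamma_K\to C$, and a bilinear form $\beta$ on
$C$, we let $\kappa^*\beta$ denote the class of the cocycle
$(\gamma,\gamma')\mapsto\beta(\kappa\gamma,\kappa\gamma')$. Since $-1$ is a
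$p$th power in $K$, the cup product on $H^1(\Gamma_K,\F)$ is alternating. Hence
$\kappa^*\beta$ depends only on the alternating form
$\beta^{\alt}(x,y)=\beta(x,y)-\beta(y,x)$.
\end{plain}

\begin{plain}\label{svdb}
We shall need the index reduction formula of Schofield and Van den Bergh
(1992): if $K'$ is the function field of a Severi--Brauer variety over $K$ with
class $\delta$, then for all $\alpha\in\Br(K)$,
\[
\ind(\alpha_{K'})=\gcd\nolimits_{j\in\Z}\ \ind(\alpha+j\delta).
\]
\end{plain}

\begin{proposition}\label{generic}
Let $C$ be a finite vector space, and let $\mathcal{R}$ be a space of bilinear
forms on $C$. There exist a field $K\supset\Omega$ with $\Gamma_K$ a pro-$p$
group and a surjection $\kappa\colon\Gamma_K\to C$ such that, for every
bilinear form $\beta$ on $C$,
\[
\ind(\kappa^*\beta)=\min_{\beta'\in\mathcal{R}}\
p^{\frac12\rk(\beta+\beta')^{\alt}}.
\]
In particular, $\kappa^*\beta=0$ for $\beta\in\mathcal{R}$.
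\end{proposition}

\begin{proof}
Let $m=\dim C$ and $K_1=\Omega(t_1,\dots,t_m)$. Identify $C^\vee$ with the group
of Laurent monomials modulo $p$th powers. Kummer theory then gives a surjection
$\kappa\colon\Gamma_{K_1}\to C$. If $\beta^{\alt}$ has rank $2h$, there are
monomials $a_1,\dots,a_m$ forming a basis of $C^\vee$ such that $\kappa^*\beta$
is the class of the product of symbol algebras
$\bigotimes_{i\le h}(a_{2i-1},a_{2i})$. Over $\Omega(a_1,\dots,a_m)$ this
product is a central localization of a skew Laurent polynomial ring, and so it
is a division algebra. The degree of $K_1$ over this field is prime to $p$, and
so $\ind(\kappa^*\beta)=p^h$ over $K_1$.

Now adjoin to $K_1$, one after another, the function fields of Severi--Brauer
varieties for the classes $\kappa^*\beta'$, $\beta'\in\mathcal{R}$. The resulting
extension is regular, and so $\kappa$ remains surjective, and (\ref{svdb})
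gives the formula. Finally, pass to the fixed field of a Sylow pro-$p$ subgroup.
This changes neither the image of $\kappa$ nor the indices.
\end{proof}

\section{The extension}

Throughout the rest of the article,
\[
z=10^5,\qquad T=\F^z,\qquad W=\ext^2T,\qquad w=\dim W=\tbinom z2,
\]
and $S\subset T$ contains exactly one nonzero vector from each line. We have
made no attempt to minimize $z$.

\subsection{Exterior algebra}

\begin{lemma}\label{shadow}
For every finite vector space $F$ and every subspace
$D\subset\ext^iT\otimes F$, the image $T\wedge D$ of $T\otimes D$ in
$\ext^{i+1}T\otimes F$ has dimension at least $\frac{z-i}{i+1}\dim D$.
\end{lemma}

\begin{proof}
We apply Sperner's counting argument to leading terms. Choose bases
$e_1,\dots,e_z$ of $T$ and $f_1,f_2,\dots$ of $F$, and order the monomials
$e_I\otimes f_j$ first by $j$ and then by $\sum_{l\in I}2^l$. The nonzero
elements of a subspace have as many distinct leading monomials as its
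dimension. If $e_I\otimes f_j$ is a leading monomial for $D$ and $l\notin I$,
then $e_{I\cup\{l\}}\otimes f_j$ is a leading monomial for $T\wedge D$. There
are $z-i$ choices for $l$, and each monomial is obtained at most $i+1$ times.
\end{proof}

For $\psi\in T$ and $\lambda\in(\ext^3T)^\vee$, define
$\psi\lrcorner\lambda\in W^\vee$ by $x\mapsto\lambda(\psi\wedge x)$.

\begin{lemma}\label{lambda}
There exists a subspace $\Lambda\subset(\ext^3T)^\vee$ of dimension
$\ell=z/2-2$ for which the map $T\otimes\Lambda\to W^\vee$,
$\psi\otimes\lambda\mapsto\psi\lrcorner\lambda$, is injective.
\end{lemma}

\begin{proof}
Suppose that the map is injective for some $\Lambda'$ of dimension $i<\ell$, and
let $I$ be its image. For $\psi\ne0$, the map
$\lambda\mapsto\psi\lrcorner\lambda$ has rank $\binom{z-1}2$. Hence the
$\lambda$ with $\psi\lrcorner\lambda\in I$ form a subspace of codimension at
least $\binom{z-1}2-iz\ge z$. These $p^z-1$ subspaces do not cover
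$(\ext^3T)^\vee$, and we can adjoin to $\Lambda'$ any $\lambda$ outside them.
\end{proof}

\begin{plain}\label{defs}
Fix such a $\Lambda$ and a decomposition $W^\vee=(T\otimes\Lambda)\oplus W'$. Let
\[
d_1\colon T\otimes W\to\ext^3T,\qquad
d_2\colon T\otimes W^\vee\to(\ext^2T\otimes\Lambda)\oplus(T\otimes W')
\]
be the maps given by exterior multiplication, with $d_2$ the identity on
$T\otimes W'$. We define subspaces $A_1,C_1$ of
$\Hom(T,W)=(T\otimes W^\vee)^\vee$ and $A_2,C_2$ of
$\Hom(T,W^\vee)=(T\otimes W)^\vee$ by
\begin{align*}
A_1&=\{\psi\mapsto\psi\wedge t\mid t\in T\},& C_1&=(\Ker d_2)^\perp,\\
A_2&=\{\psi\mapsto\psi\lrcorner\lambda\mid\lambda\in\Lambda\},&
C_2&=(\Ker d_1)^\perp.
\end{align*}
Thus $\dim A_1=z$, $\dim A_2=\ell$, and $A_2\subset C_2$.
\end{plain}

\begin{proposition}\label{AC}
\begin{enumerate}
\item If $(L,M)$ lies in $A_1\times C_2$ or in $C_1\times A_2$, then
$\langle L\psi,M\psi\rangle=0$ for all $\psi\in T$.
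\item If $\Xi\subset T$ has dimension at most $175$, then the dimensions of the
cokernels of the restriction maps $C_1\to\Hom(\Xi,W)$ and
$C_2\to\Hom(\Xi,W^\vee)$ add up to at most $w$.
\item Let $F$ be a finite vector space. In each row of the following table, the
map has rank at least $c\dim D$ on $T\otimes D$.
\[
\begin{array}{lll}
D\text{ a subspace of}&\text{map}&c\\ \hline
W\otimes F&d_1\otimes1&(z-2)/3\\
W^\vee\otimes F&d_2\otimes1&(z-1)/2\\
A_1\otimes F&\psi\otimes a\mapsto a(\psi)&(z-1)/2\\
A_2\otimes F&\psi\otimes a\mapsto a(\psi)&z
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\psi\otimes(\psi\wedge t)\in\Ker d_1$ and
$\psi\otimes(\psi\lrcorner\lambda)\in\Ker d_2$.

(b) The cokernels are dual to the kernels of $d_2$ on $\Xi\otimes W^\vee$ and of
$d_1$ on $\Xi\otimes W$. Let $j=\dim\Xi$, and let $\Xi'$ be a complement to
$\Xi$ in $T$. Exterior multiplication is injective on $\Xi\otimes\Xi'$ and on
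$\Xi\otimes\ext^2\Xi'$. Hence the two kernels have dimensions at most $j^2\ell$
and $j\bigl(\binom z2-\binom{z-j}2\bigr)\le j^2z$. Their sum is at most
$\frac32j^2z$, and this is at most $w$ because $3\cdot175^2\le z-1$.

(c) The first and third rows are cases of Lemma \ref{shadow}, and the fourth
follows from Lemma \ref{lambda}. For the second, let
$D'=D\cap(T\otimes\Lambda\otimes F)$. The component of $d_2\otimes1$ in
$T\otimes W'\otimes F$ kills $T\otimes D'$ and has rank $z\dim(D/D')$ on
$T\otimes D$, while Lemma \ref{shadow} applies to $D'$.
\end{proof}

\subsection{A family of matrices}

For $\psi\in S$, define $\phi_\psi\colon C_1\to C_2^\vee$ by
$\phi_\psi(L)(M)=\langle L\psi,M\psi\rangle$. The \emph{support} of a family
$c=(c_\psi)_{\psi\in S}$ of elements of $\F$ is the set of $\psi$ with
$c_\psi\neq0$.

\begin{proposition}\label{matrices}
There exist a finite extension $\F'$ of $\F$ and an $\F$-linear map
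$\psi\mapsto b_\psi\colon T\to M_2(\F')$ such that
\begin{enumerate}
\item $b_\psi$ is invertible for all $\psi\in S$;
\item $\sum_{\psi\in S}c_\psi b_\psi^{-1}$ is invertible for every family
$c\neq0$;
\item if the support of $c$ contains $8$ linearly independent vectors, then
\[
\sum\nolimits_{\psi\in S}c_\psi\,\phi_\psi\otimes b_\psi^{-1}\colon
C_1\otimes\F'^2\to C_2^\vee\otimes\F'^2
\]
has rank at least $6w$ over $\F'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The linear maps $b$ are parametrized by an affine space of dimension $4z$ over
$\F$. Condition (a) defines an open subset of it, in which (b) and (c) impose
finitely many further open conditions. It therefore suffices to satisfy each of
these separately, together with (a), over some extension field of $\F$.

For (b), take $b_\psi$ to be the scalar $\sum_i\psi^{(i)}t_i$, where the
$\psi^{(i)}$ are the coordinates of $\psi$ and the $t_i$ are indeterminates. The
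reciprocals of these linear forms have distinct poles, and so are linearly
independent.

For (c), choose a basis $\psi_1,\dots,\psi_z$ of $T$ whose first $8$ members lie
in the support of $c$. Let $\epsilon$ be an indeterminate, let $g_i$ and $h_i$ be
$2\times2$ matrices of independent indeterminates, and put
\[
b_{\psi_i}=g_i\begin{pmatrix}\epsilon&0\\0&1\end{pmatrix}h_i\quad(i\le8),
\qquad b_{\psi_i}=g_i\quad(i>8).
\]
Let $\psi\in S\smallsetminus\{\psi_1,\dots,\psi_8\}$. At $\epsilon=0$, the sum
defining $b_\psi$ involves either a generic matrix or at least two independent
generic matrices of rank one, and so it is invertible. Hence (a) holds.
Moreover, $\epsilon$ times the map in (c) is regular at $\epsilon=0$, where its
value is
\[
\sum\nolimits_{i\le8}c_{\psi_i}\,\phi_{\psi_i}\otimes\pi_i,\qquad
\pi_i=h_i^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}g_i^{-1}.
\]
Let $\Xi$ be the span of $\psi_1,\dots,\psi_8$. If we replace $C_1$ and $C_2$ by
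$\Hom(\Xi,W)$ and $\Hom(\Xi,W^\vee)$, this formula defines a direct sum of $8$
maps, each of rank $w$. By Proposition \ref{AC}(b), passing to the images of
$C_1$ and $C_2$ lowers the rank by at most $2w$. The rank is thus at least $6w$
at $\epsilon=0$, and hence also for indeterminate $\epsilon$.
\end{proof}

\subsection{The groups}

\begin{plain}\label{forms}
Fix $\F'$ and $b$ as in Proposition \ref{matrices}. Give $F=\F'^2$ the perfect
pairing $\mathrm{Tr}_{\F'/\F}(f^tg)$, and put
\[
V_1=W\otimes F,\quad V_2=W^\vee\otimes F,\quad V=V_1\oplus V_2,\quad
n=\dim V_1=w\dim F.
\]
There is a perfect pairing $\langle\ ,\ \rangle\colon V_1\times V_2\to\F$, and
$V$ carries the symplectic form
$[(x,y),(x',y')]=\langle x,y'\rangle-\langle x',y\rangle$. Matrices act on $V_1$
and $V_2$ through $F$.

Let $U=\Hom(T,V)$. We write its elements as pairs $(L,M)$ with
$L\colon T\to V_1$ and $M\colon T\to V_2$. For $\psi\in S$, define a bilinear
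form on $U$ and its alternation by
\[
B_\psi\bigl((L,M),(L',M')\bigr)=\langle b_\psi^{-1}L\psi,M'\psi\rangle,\qquad
\Phi_\psi=B_\psi^{\alt}.
\]
For a family $c$, we put
\[
B_c=\sum c_\psi B_\psi,\qquad\Phi_c=\sum c_\psi\Phi_\psi,\qquad
\sigma(c)=\sum c_\psi\psi\in T.
\]
Define an injection $\iota\colon V\to U$ by
$\iota(x,y)(\psi)=(b_\psi x,b_\psi^ty)$. For $\xi\in U$ and $v\in V$, both
$B_\psi(\xi,\iota v)$ and $B_\psi(\iota v,\xi)$ are linear functions of $\psi$,
and
\begin{equation}\label{e1}
\Phi_\psi(\xi,\iota v)=[\xi(\psi),v].
\end{equation}
Finally, let
\[
A=(A_1\oplus A_2)\otimes F\subset U,\qquad C=(C_1\oplus C_2)\otimes F\subset U.
\]
Because $b_\psi$ acts only on the factor $F$, Proposition \ref{AC}(a) and the
inclusion $A_2\subset C_2$ give
\begin{equation}\label{e2}
B_\psi(A,A)=B_\psi(A,C)=B_\psi(C,A)=0.
\end{equation}
\end{plain}

\begin{plain}\label{groups}
Let $Z$ be the space of all functions $S\to\F$. It contains $T^\vee$, and the
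families $c$ form its dual. The annihilator of $T^\vee$ is $\Ker\sigma$. Define
$E$ to be $U\times Z$ with the multiplication
\[
(\xi,\zeta)(\xi',\zeta')=
\bigl(\xi+\xi',\ \zeta+\zeta'+(B_\psi(\xi,\xi'))_{\psi\in S}\bigr).
\]
The commutator of these two elements is the central element
$(\Phi_\psi(\xi,\xi'))_{\psi\in S}$. By the linearity noted in (\ref{forms}),
$N=\iota V\times T^\vee$ is a normal subgroup of $E$. We put $G=E/N$.
\end{plain}

\begin{proposition}\label{extend}
The groups $N\subset E$ satisfy the hypothesis of Proposition \ref{split} over
every field containing $k_0$.
\end{proposition}

\begin{proof}
The $p^{2n}$ characters of $N/T^\vee=\iota V$ extend to $E/Z=U$, with values in
$\mu_p$.

Let $H=V_1\times V_2\times\F$ be the Heisenberg group with cocycle
$\langle x,y'\rangle$. For each nontrivial character of its centre $\F$, it has
an absolutely irreducible representation of degree $p^n$. This is induced from
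the elementary abelian subgroup $V_2\times\F$, and so is defined over $k_0$. For
$\psi\in S$, the map
\[
E\to H,\qquad((L,M),\zeta)\mapsto(b_\psi^{-1}L\psi,\ M\psi,\ \zeta(\psi))
\]
is a homomorphism whose restriction to $N$ is surjective. We obtain
$(p-1)|S|=p^z-1$ representations of $E$ that are absolutely irreducible on $N$,
and $T^\vee$ acts on them through its distinct nontrivial characters. Since
$p^{2n}+(p^z-1)p^{2n}=|N|$, we have found all the irreducible representations
of $N$.
\end{proof}

\section{Fibre functors}

We keep the notation of (\ref{forms}) and (\ref{groups}).

\subsection{Commuting lifts}

Note that $\dim V=2n$, so that the space $V_0$ in the next statement has less
than half the dimension of $V$.

\begin{proposition}\label{freeze}
Let $u\colon A\to V$ be a linear map. For $\xi\in C$, let
\[
V_\xi=\{v\in V\mid\Phi_\psi(a+\iota ua,\ \xi+\iota v)=0
\text{ for all }a\in A,\ \psi\in S\},
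\]
and suppose that every $V_\xi$ is nonempty. Then $\dim V_0\le\frac78n$, and
there is a linear map $s\colon C\to V$ such that $V_\xi=s\xi+V_0$ for all $\xi$.
\end{proposition}

\begin{proof}
The pairs $(\xi,v)$ with $v\in V_\xi$ form a subspace of $C\oplus V$ mapping onto
$C$, which proves the second assertion. Define
\[
m\colon T\otimes A\to V,\qquad m(\psi\otimes a)=(a+\iota ua)(\psi).
\]
By (\ref{e1}) and (\ref{e2}), $v$ lies in $V_\xi$ if and only if
\begin{equation}\label{e3}
[ua,\xi(\psi)]+[m(\psi\otimes a),v]=0\quad\text{for all }a\in A,\ \psi\in T.
\end{equation}
In particular, $V_0$ is the orthogonal complement of the image of $m$, and we
have to prove that $\rk m\ge\frac98n$.

Write $u_1,u_2$ and $m_1,m_2$ for the components of $u$ and $m$ in $V_1$ and
$V_2$. Let $\theta=\sum\psi_i\otimes a_i$ lie in $\Ker m$. As each $V_\xi$ is
nonempty, (\ref{e3}) shows that $\sum[ua_i,\xi(\psi_i)]=0$ for all $\xi\in C$.
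On taking $\xi$ in $C_2\otimes F$ and then in $C_1\otimes F$, we find that
$\theta$ is killed by both of the maps
\[
g_j=(d_j\otimes1)\circ(1\otimes u_j),\qquad j=1,2.
\]
Thus $g_1$ and $g_2$ factor through $m$, as do $m_1$ and $m_2$.

Filter $A$ by the subspaces
\[
A^0=A,\quad A^1=\Ker u_2,\quad A^2=A^1\cap(A_1\otimes F),\quad
A^3=A^2\cap\Ker u_1,\quad A^4=0,
\]
and put $P^i=m(T\otimes A^i)$. If a linear map factors through $m$ and kills
$T\otimes A^{i+1}$, then its rank on $T\otimes A^i$ is a lower bound for
$\dim P^i/P^{i+1}$. We apply this for $i=0,1,2,3$ to the maps
$g_2,m_2,g_1,m_1$ respectively. On $T\otimes A^1$, the map $m_2$ sends
$\psi\otimes a$ to the value at $\psi$ of the component of $a$ in
$A_2\otimes F$. On $T\otimes A^3$, the map $m_1$ sends $\psi\otimes a$ to
$a(\psi)$. Proposition \ref{AC}(c) therefore gives
\[
\dim P^i/P^{i+1}\ge c_i\dim A^i/A^{i+1},\qquad
(c_0,c_1,c_2,c_3)=\Bigl(\frac{z-1}2,\ z,\ \frac{z-2}3,\ \frac{z-1}2\Bigr).
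\]
Since $\dim A=(z+\ell)\dim F$ and $\dim A^2\le z\dim F$, we obtain
\begin{align*}
\rk m&\ge\frac{z-1}2\dim A/A^2+\frac{z-2}3\dim A^2\\
&\ge\Bigl(\frac{z-1}2\,\ell+\frac{z-2}3\,z\Bigr)\dim F
=\Bigl(\frac{\ell}{z}+\frac23\cdot\frac{z-2}{z-1}\Bigr)n>\frac98\,n.\qedhere
\end{align*}
\end{proof}

\subsection{Ranks of alternating forms}

We shall use that the rank of an alternating form drops by at most $2\delta$ on
restriction to a subspace of codimension $\delta$.

\begin{proposition}\label{ranks}
Let $C'\subset C$ be a subspace of codimension at most $2n$. There exists a
$\chi\in S$ such that $\rk(\Phi_c|C')>\frac74n$ for every family $c$ with
$\sigma(c)=\chi$.
\end{proposition}

\begin{proof}
Suppose that, on the contrary, every $\chi\in S$ equals $\sigma(c)$ for some $c$
with $\rk(\Phi_c|C')\le\frac74n$.

The support of such a $c$ spans a space of dimension at most $7$. Otherwise,
by Proposition \ref{matrices}(c), the pairing between $C_1\otimes F$ and
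$C_2\otimes F$ defined by $B_c$ would have rank at least $6w[\F':\F]=3n$. Then
$\Phi_c$ would have rank at least $6n$ on $C$, and at least $2n$ on $C'$.

Put $\Xi_0=0$. For $i=1,\dots,25$, choose $\chi_i\in S\smallsetminus\Xi_{i-1}$ and
a family $c^i$ as above with $\sigma(c^i)=\chi_i$, and let $\Xi_i$ be the span of
$\Xi_{i-1}$ and the support of $c^i$. Then $\chi_i\in\Xi_i$ and
$\dim\Xi_i\le7i$. Let $\Xi=\Xi_{25}$, and let $J_i\subset\Hom(\Xi,V)$ consist of
the maps vanishing on $\Xi_i$. The formula defining $\Phi_{c^i}$ makes it an
alternating form on $\Hom(\Xi,V)/J_i$.

We claim that this form has rank at least $2n$ on the subspace
\[
J_{i-1}/J_i=\Hom(\Xi_i/\Xi_{i-1},V).
\]
Choose a linear form $l$ on $\Xi_i/\Xi_{i-1}$ with $l(\chi_i)\ne0$. For
$x\in V_1$ and $y\in V_2$,
\[
\Phi_{c^i}(l\otimes x,\ l\otimes y)=
\Bigl\langle\sum\nolimits_\psi c^i_\psi\,l(\psi)^2\,b_\psi^{-1}x,\ y\Bigr\rangle,
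\]
where $\psi$ runs over the support of $c^i$. Because
$\sum c^i_\psi l(\psi)=l(\chi_i)\neq0$, the coefficients $c^i_\psi l(\psi)^2$ are
not all zero. By Proposition \ref{matrices}(b), this pairing is perfect. As
$l\otimes V_1$ and $l\otimes V_2$ are isotropic, the claim follows.

Let $I$ be the image of $C'$ in $\Hom(\Xi,V)$. By Proposition \ref{AC}(b), it has
codimension at most $2n+w\dim F=3n$. Let $\delta_i$ be the codimension of the
image of $I\cap J_{i-1}$ in $J_{i-1}/J_i$. The sum of the $\delta_i$ is the
codimension of $I$, and so $\delta_i\le3n/25$ for some $i$. For this $i$,
\[
\rk(\Phi_{c^i}|C')\ge2n-2\delta_i\ge\tfrac{44}{25}n>\tfrac74n,
\]
which is a contradiction.
\end{proof}

\subsection{The embedding problem}

\begin{theorem}\label{nolift}
There exist an admissible group $\Gamma$ and a homomorphism
$\rho\colon\Gamma\to G$ that does not lift to $E$.
\end{theorem}

\begin{proof}
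Apply Proposition \ref{generic} to $C$ and the space of forms
$\mathcal{R}=\{B_c|C\mid\sigma(c)=0\}$, to get a field $K$ and a surjection
$\kappa\colon\Gamma_K\to C$. The group $E/T^\vee$ is a central extension of $U$
by $Z/T^\vee$, whose dual is $\Ker\sigma$. The obstruction to lifting $\kappa$ to
it is given by the classes $\kappa^*B_c$ with $\sigma(c)=0$, and these are zero.
Choose a lift, and let $\rho_0\colon\Gamma_K\to G$ be its composite with
$E/T^\vee\to G$.

By (\ref{e2}), $A\times0$ is a subgroup of $E$ isomorphic to $A$, and it commutes
with $C\times Z$. Let $r=\dim A$, and identify $\Z_p^r/p\Z_p^r$ with $A$. Then
$\rho_0$ and the map $\Z_p^r\to A\times0\to G$ combine to give a homomorphism
\[
\rho\colon\Gamma=\Gamma_K\times\Z_p^r\to G.
\]
The group $\Gamma$ is admissible by (\ref{laurent}).

Suppose that $\rho$ lifts to $E$. The composite of the lift with $E\to U$ is
given on the two factors of $\Gamma$ by
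\[
\gamma\mapsto\eta(\gamma)=\kappa\gamma+\iota v(\gamma),\qquad
a\mapsto a+\iota ua,
\]
for some homomorphisms $v\colon\Gamma_K\to V$ and $u\colon A\to V$. As the two
factors commute, $v(\gamma)\in V_{\kappa\gamma}$ for all $\gamma$. Since $\kappa$
is surjective, Proposition \ref{freeze} applies. Thus there are a linear map
$s\colon C\to V$, a basis $e_1,\dots,e_d$ of $V_0$ with $d\le\frac78n$, and
homomorphisms $v_i\colon\Gamma_K\to\F$ such that
\[
\eta=\eta_0+\sum\nolimits_{i=1}^dv_i\cdot\iota e_i,\qquad
\eta_0=(1+\iota s)\circ\kappa.
\]

Let $\chi\in S$. Because $\eta$ lifts to $E$, we have $\eta^*B_\chi=0$. On
expanding this, we get
\[
0=\eta_0^*B_\chi+\sum\nolimits_{i=1}^d
v_i\cup\bigl(B_\chi(\iota e_i,\eta)-B_\chi(\eta_0,\iota e_i)\bigr)
\]
in $H^2(\Gamma_K,\F)$. Hence $\eta_0^*B_\chi$ has index at most $p^d$ (see
\ref{cup}). This class is $\kappa^*\beta$, where $\beta$ is the pullback of
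$B_\chi$ by $1+\iota s\colon C\to U$. By the choice of $K$, there is a family
$c'$ with $\sigma(c')=0$ such that $(\beta+B_{c'})^{\alt}$ has rank at most
$2d\le\frac74n$ on $C$.

Let $C'=\Ker s$. It has codimension at most $2n$ in $C$, and it does not depend
on $\chi$. On $C'$ we have $\beta=B_\chi$, and so
$(\beta+B_{c'})^{\alt}=\Phi_c$, where $c$ is obtained from $c'$ by adding $1$ to
$c'_\chi$. For every $\chi\in S$, we have now found a family $c$ with
$\sigma(c)=\chi$ and $\rk(\Phi_c|C')\le\frac74n$. This contradicts Proposition
\ref{ranks}.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Let $N$, $E$, $G$ be as in (\ref{groups}), and let $k$ and
$\rho_{\mathrm{gen}}$ be as in (\ref{versal}). Put $\Q=\Q(\rho_{\mathrm{gen}})$.
Propositions \ref{extend} and \ref{split} give (a). If $\Q$ had a fibre functor
over a finite extension of $k$ of degree prime to $p$, then
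$\rho_{\mathrm{gen}}$ would lift to $E$ over that extension (\ref{quot}). By
(\ref{versal}), this would contradict Theorem \ref{nolift}.
\end{proof}

\begin{remark}
The field $k$ has large transcendence degree over $k_0$, and the proof needs
Brauer classes of exponent $p$ and large index. It does not decide whether a
split tannakian category over a number field is neutral.
\end{remark}

\section*{References}

\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}

\item \textsc{Burnside, W.} 1913. On the outer isomorphisms of a group.
\emph{Proc. London Math. Soc. (2)} 11:40--42.

\item \textsc{Deligne, P. and Milne, J. S.} 1982. Tannakian categories,
pp.~101--228. \emph{In} Hodge cycles, motives, and Shimura varieties, Lecture
Notes in Mathematics 900. Springer-Verlag, Berlin.

\item \textsc{Etingof, P. and Gelaki, S.} 2012. Descent and forms of tensor
categories. \emph{Int. Math. Res. Not.}; arXiv:1102.0657.

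\item \textsc{Karpenko, N. A. and Merkurjev, A. S.} 2008. Essential dimension of
finite $p$-groups. \emph{Invent. Math.} 172:491--508.

\item \textsc{Loughran, D. and Santens, T.} 2024. Malle's conjecture and Brauer
groups of stacks. Preprint arXiv:2412.04196.

\item \textsc{Merkurjev, A. and Scavia, F.} 2024. Galois representations modulo
$p$ that do not lift modulo $p^2$. Preprint arXiv:2410.12560.

\item \textsc{Milne, J. S.} 2006. Motives over $\mathbb{F}_p$. Preprint
arXiv:math/0607569.

\item \textsc{Milne, J. S.} 2007. Quotients of tannakian categories.
\emph{Theory Appl. Categ.} 18:654--664.

\item \textsc{Reichstein, Z. and Youssin, B.} 2000. Essential dimensions of
algebraic groups and a resolution theorem for $G$-varieties.
\emph{Canad. J. Math.} 52:1018--1056.

\item \textsc{Schofield, A. and Van den Bergh, M.} 1992. The index of a Brauer
class on a Brauer--Severi variety. \emph{Trans. Amer. Math. Soc.} 333:729--739.

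\end{list}
\end{small}

\end{document}
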